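\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[lemma]{Definition}
\newtheorem{exam}[lemma]{Example}
\newtheorem{exams}[lemma]{Examples}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}
\newtheorem{rems}[lemma]{Remarks}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\dd}{\,|\,}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\examend}{\hfill\mbox{$\diamondsuit$}}

\title[Universal modules and hidden deadlocks]{Asynchronous Networks: Universal Modules and the Classification of Hidden Deadlocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

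\begin{abstract}
We determine which delay insensitive tasks can be performed by asynchronous networks with continuous dynamics. A task can be performed outside a set of starting times of codimension at least $c$ if and only if it is performed by a feedforward circuit built from four fixed kinds of module: AND, OR, an interlock, and an arbiter that admits at most $c$ of $c+1$ requests. Deadlock can be avoided altogether if and only if the first three suffice. For these tasks, this classifies the unavoidable hidden deadlocks by codimension, and answers Lamport's question on synchronization without arbitration. For finite tasks, solvability is decidable exactly when $c\le 2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about which functions an asynchronous network can achieve, and which modules are needed to achieve them. The starting point is the theory of \emph{functional asynchronous networks} (FANs) of Bick and Field~\cite{BF1,BF2}. In a FAN, each node starts at a time of its own and has to reach a termination set. Their Modularization of Dynamics Theorem factors a regular FAN into a feedforward network of primitive events. However, the primitive events may be arbitrarily complicated, since they contain all the feedback. Regularity also excludes \emph{hidden deadlocks}, the failures that appear only for certain starting times. In \cite[\S6]{BF2}, Bick and Field ask for a modularization theorem without regularity, for a classification of hidden deadlocks, and for a classification of primitive networks.

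A related question arose in computer science. No device with continuous dynamics can always choose between two competing requests in bounded time~\cite{LP,Mar}. A device that makes such choices is called an \emph{arbiter}. Lamport~\cite{Lam} asked what synchronization is possible without one. He characterized the problems that can be solved with certain registers, described more powerful primitives, and left the general problem unsolved.

We treat these questions together for \emph{delay insensitive} tasks. Such a task prescribes which outputs must or may occur, and which inputs they have to wait for. It may involve unboundedly many rounds of interaction. The network may have any dimension and any amount of feedback. We assume only that its output times depend causally and continuously on its input times.

Four kinds of module appear. An AND module waits for all of its inputs, and an OR module waits for one. An \emph{interlock} never grants both of its two requests, and has to respond only to a request that is unopposed. A \emph{$c$-arbiter} has $c+1$ possible requests, and grants at least one and at most $c$ of those it receives. Our main result is the \emph{Universal Modularization Theorem} (theorem~\ref{main}):

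\begin{quote}
\emph{A continuous network can perform a task outside a set of input times of codimension at least $c$ if and only if a feedforward circuit of AND modules, OR modules, interlocks and $c$-arbiters performs the task. It can do so for all input times if and only if no arbiters are needed.}
\end{quote}

Thus the least possible size of a hidden deadlock has a purely logical meaning, and there is one primitive module for each codimension. We show that every codimension occurs. If we also forbid metastability, even when it delays no required output, then exactly the AND/OR circuits remain. These results answer Lamport's question, for the tasks just described, under both natural readings of `without an arbiter'. Finally, we show that it is decidable whether a finite task can be performed with codimension $c$ if $c\le2$, and undecidable if $c\ge3$.

The closest earlier work is of three kinds. Keller~\cite{Kel} gave universal sets of speed independent modules, where universality is relative to a class of discrete modules. Friedrichs, F\"ugger and Lenzen~\cite{FFL} classified the functions computed by clocked circuits with standard registers in a three-valued model of metastability. Neither result characterizes what arbitrary continuous dynamics can do. The third is the topological theory of distributed decision tasks~\cite{HS,HKR,DFRY}. We borrow from it the use of barycentric subdivision and simplicial approximation to construct protocols, and the undecidability reduction of~\cite{GK,HR}. The $c$-arbiter is a form of Chaudhuri's set agreement~\cite{Cha}, and the interlock is akin to the splitter of~\cite{MA}. The new steps are the extraction of a combinatorial object from arbitrary continuous time dynamics, in such a way that codimension becomes connectivity, and its conversion into a circuit that goes on receiving inputs after it has produced irrevocable outputs.

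The paper is organized as follows. Section~\ref{secfun} defines tasks, continuous networks and hidden deadlocks. Section~\ref{secmod} introduces the modules and realizes circuits by differential equations. Section~\ref{secplan} passes from dynamics to circuits by way of partially ordered sets that we call plans. Section~\ref{secmain} contains the main theorem, its consequences, and an application to road junctions. Section~\ref{secend} lists some open problems.

\section{Network function and hidden deadlocks}\label{secfun}

\subsection{Timings, patterns and tasks}
A network receives events on $k<\infty$ channels. Each channel carries a finite or infinite sequence of \emph{input events}, which can occur only in order. Let $I$ be the set of all input events, and let $O$ be a countable set of \emph{output events}. Each event occurs at most once, so repeated use of a wire is represented by a sequence of events. We say the interface, or a task on it, is \emph{finite} if $I$ and $O$ are finite.

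An \emph{input set} is a finite set $J\subset I$ consisting of an initial segment of each channel. Let $\partial J$ consist of the first event outside $J$ on each channel that has one. A \emph{timing} with input set $J=J(x)$ is a point $x\in(0,\infty]^I$ that is finite exactly on $J$, and is strictly increasing along each channel within $J$. The value $\infty$ means `never'. Let $X_J$ be the set of these timings, and set $X=\bigcup_J X_J$. We use the coordinates and metric
\[
u_a=e^{-x_a},\qquad d(x,x')=\sup_{a\in I}|u_a-u'_a|.
\]
In the coordinates $u$, $X_J$ is an open convex subset of $\R^J$. Adding events at very late times shows that
\begin{equation}\label{closure}
X_{J'}\subset\overline{X_J}\quad\text{if }J'\subset J.
\end{equation}

\begin{Def}
A \emph{pattern} is a triple $\theta=(J,P,R)$, where $J$ is an input set, $P\subset O$, and
\begin{equation}\label{pat}
P\times(I\sm J)\subset R\subset P\times I.
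\end{equation}
Patterns are ordered by inclusion in each component. A \emph{history} is a pair $(x,y)\in X\times(0,\infty]^O$. Its pattern is given by
\[
J=J(x),\qquad P=\{o\dd y_o<\infty\},\qquad R=\{(o,a)\dd y_o<x_a\}.
\]
\end{Def}

\begin{Def}
A \emph{task} is a set $\T$ of patterns, each with $P$ finite, such that
\begin{enumerate}
\item[(DI)] if $(J,P,R)\in\T$ and $(J,P,R')$ is a pattern with $R'\subset R$, then $(J,P,R')\in\T$.
\end{enumerate}
A history is \emph{correct} if its pattern lies in $\T$.
\end{Def}

\begin{rems}
(1) Condition (DI) expresses delay insensitivity; compare~\cite{Udd}. An observer at the far end of a set of wires sees the inputs earlier, and the outputs later, than the network does. This can only decrease $R$.\\
(2) A pattern records everything that ever happens in response to finitely many inputs. A task can therefore require progress as well as safety. It cannot impose deadlines, or fairness conditions on an infinite stream of inputs.
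\end{rems}

\begin{exam}
Represent each operation of a process by an output (permission to begin) and an input (notice of completion). The rule that $o$ must wait for $a$ reads $(o,a)\notin R$. The rule that $o$ is owed once all events in $A$ have occurred reads $A\subset J\Rightarrow o\in P$. These rules describe passing loops and producer/consumer buffers. Two operations $(o,a)$, $(o',a')$ exclude each other if $(o,a')$ and $(o',a)$ do not both lie in $R$. Any collection of such rules satisfies (DI).\examend
\end{exam}

\subsection{Continuous networks}
Write $x\wedge t$ for the coordinatewise minimum of $x$ and $t$.

\begin{Def}
A \emph{network} is a map $F:X\to(0,\infty]^O$ that is \emph{causal}: for each $t<\infty$, $F(x)\wedge t$ depends only on $x\wedge t$. The network is \emph{continuous} if each $e^{-F_o}$ is continuous on $X$. We write $\theta(x)=(J(x),P(x),R(x))$ for the pattern of $(x,F(x))$.
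\end{Def}

\begin{exams}\label{odeex}
(1) Fix the initial state of a weakly regular FAN, with each termination set disjoint from the corresponding initialization set. Take the starts of the nodes as inputs and their terminations as outputs, and allow nodes never to start. Then $F$ is the timing function of \cite[\S3]{BF2}, extended by the value $\infty$. For a passing loop, $F$ is built from sums and maxima, and is continuous.\\
(2) Let $h_a(t)$ be $0$ for $t<x_a$ and $1$ for $t\ge x_a$. Consider a forward complete system $\xi'=f(\xi,h(t))$ with fixed initial state, where $f$ is locally Lipschitz in $\xi$ and $I$ is finite. Let $F_o(x)$ be the first time that the trajectory meets a closed hypersurface not containing $\xi(0)$. Assume that such meetings are transverse crossings. On bounded time intervals the trajectory depends continuously on $x$, so $F$ is a continuous network. If $f$ is smooth, we call $F$ a \emph{smooth network}.\examend
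\end{exams}

\begin{lemma}\label{semi}
Let $F$ be continuous and suppose $P(x)$ is finite. There exists $r(x)>0$ such that $\theta(x)\subset\theta(x')$ whenever $d(x,x')<2r(x)$.
\end{lemma}
\begin{proof}
Set $w_o=e^{-F_o}$. The conditions $a\in J$, $o\in P$ and $(o,a)\in R$ read $u_a>0$, $w_o>0$ and $w_o-u_a>0$. Those that hold at $x$ involve only finitely many of the functions $w_o$. Their left sides take only finitely many values at $x$, because $u_a=0$ for $a\notin J(x)$. Hence they all hold on a neighbourhood of $x$.
\end{proof}

\subsection{Hidden deadlocks}
Throughout, $c\in\{1,2,\dotsc,\infty\}$, and $\Hs^s$ denotes Hausdorff measure. If $n\ge c$, a set $E\subset\R^n$ is \emph{$c$-thin} if $\Hs^{n-c+1}(E)=0$. If $n<c$, only the empty set is $c$-thin. For $c\le n$, every set of Hausdorff codimension greater than $c-1$ is $c$-thin. For subsets of $X_J$, the notion is the same in the coordinates $x$ and $u$.

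\begin{Def}
The \emph{failure sets} of a network $F$ for a task $\T$ are
\[
D_J=\{x\in X_J\dd\theta(x)\notin\T\}.
\]
Timings outside the failure sets are \emph{good}. The network \emph{performs} $\T$ if all timings are good. The task is \emph{$c$-solvable} if there is a continuous network whose failure sets are all $c$-thin.
\end{Def}

So $1$-solvable means that failure can be confined to sets of measure zero, and $\infty$-solvable means that some continuous network never fails.

\begin{rem}
Thin failure sets consist of deadlocks. Suppose $O$ is finite, $F$ is continuous, $D_J$ is $1$-thin and $x\in D_J$. By lemma~\ref{semi}, $\theta(x)\subset\theta(x')$ for some good $x'\in X_J$. By (DI), $P(x)\ne P(x')$. Hence the history at $x$ could be made correct by adding outputs at late times, but these outputs never come. We therefore regard $D_J$ as the set of starting times that lead to a hidden deadlock.
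\end{rem}

\section{Modules and circuits}\label{secmod}

\subsection{The four modules}
A \emph{signal} is an event that occurs at most once. Modules receive and produce signals, subject to the following rules and no others. In particular, delays are positive and finite but otherwise arbitrary.
\begin{enumerate}
\item \emph{AND} has finitely many inputs, possibly none. Its output occurs if and only if all the inputs occur, and comes after them.
\item \emph{OR} has finitely many inputs. Its output occurs if and only if some input occurs, and comes after some input.
\item An \emph{interlock} has two \emph{requests} and two corresponding \emph{grants}. A grant occurs only after its request. At most one grant occurs. If exactly one request ever occurs, it is granted.
\item A \emph{$c$-arbiter}, $c<\infty$, has $c+1$ requests and corresponding grants. A grant occurs only after its request. At most $c$ grants occur. If some request occurs, some grant occurs.
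\end{enumerate}
An interlock that receives both requests is allowed to stay silent forever.

\begin{Def}
A \emph{$c$-circuit} is a finite or infinite sequence of modules of these four kinds, with no arbiters if $c=\infty$. Each input of a module is an input event or an output of an earlier module. A signal may feed any number of modules. Each output event \emph{collects} a set of signals, possibly infinite, according to the rule for OR.

A \emph{run} is an assignment of times in $(0,\infty]$ to all signals and events that obeys the rules and restricts to a timing on $I$. The circuit \emph{performs} $\T$ if the history of every run is correct.
\end{Def}

\subsection{Selection and subdivision}
Simplices are nonempty finite sets of vertices. We do not distinguish a complex from its geometric realization, and $\sd$ denotes barycentric subdivision. The next lemma is a circuit version of a standard construction in distributed computing~\cite{HKR}.

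\begin{lemma}\label{carry}
Let $V$ be a finite set of signals, and let $K$ be the complex of subsets of $V$ with at most $c$ elements. Let $g:K\to\Gamma$ be a continuous map to a simplicial complex. Suppose that $g(\sigma)\subset\Gamma_\sigma$ for each $\sigma\in K$, where the $\Gamma_\sigma$ are subcomplexes.

There is a finite $c$-circuit, with inputs $V$ and with outputs indexed by finitely many vertices of $\Gamma$, that has the following property. If no input occurs, no output occurs. Otherwise, the outputs that occur form a simplex of $\Gamma_\sigma$, for some $\sigma\in K$ consisting of inputs that occur.
\end{lemma}
\begin{proof}
\emph{Selection.} Take one line for each member of $V$. For each $(c+1)$-element subset of $V$ in turn, route the corresponding lines through a new $c$-arbiter. The set of lines that carry a signal can only decrease, and it stays nonempty if it starts nonempty. At the end it contains no $(c+1)$-element subset. So it is a simplex $\sigma\in K$, unless no input occurs. If $c=\infty$, this step is omitted.

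\emph{Subdivision.} Suppose we have signals indexed by the vertices of a finite complex $L$, and those that occur form a simplex $\tau^*$. For each $\tau\in L$, let $a_\tau$ be the AND of the signals in $\tau$. For each pair $\tau,\tau'$ incomparable under inclusion, feed $a_\tau$ and $a_{\tau'}$ to a new interlock. Let $s_\tau$ be the AND of $a_\tau$ and all the grants to $a_\tau$.

If $s_\tau$ occurs then $\tau\subset\tau^*$, and the interlocks force these simplices $\tau$ to form a chain. The signal $s_{\tau^*}$ does occur, because every request by $a_{\tau^*}$ is unopposed. Hence the signals $s_\tau$ that occur form a simplex of $\sd L$ lying in $\tau^*$. If no vertex signal occurs, no $s_\tau$ occurs.

\emph{Output.} The image of $g$ lies in a finite subcomplex. By the simplicial approximation theorem \cite[\S2.C]{Hat}, there are $N$ and a simplicial map $\phi:\sd^NK\to\Gamma$ such that $\phi(p)$ always lies in the smallest simplex containing $g(p)$. Thus $\phi(\sd^N\sigma)\subset\Gamma_\sigma$. Follow the selection by $N$ subdivisions, and let the output indexed by $v$ be the OR of the signals indexed by $\phi^{-1}(v)$.
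\end{proof}

\subsection{Realization by continuous dynamics}

\begin{prop}\label{real}
If a $c$-circuit performs $\T$, then $\T$ is $c$-solvable. If the circuit and interface are finite, there is a smooth network on $\R^{1+|I|+|O|}$ for which each $D_J$ lies in a semialgebraic set of dimension at most $|J|-c$. (Negative dimension means empty.)
\end{prop}
\begin{proof}
We assign times to the signals in order. An AND or OR module with input times $r_j$ responds at time $1+\max r_j$ or $1+\min r_j$, where $\max\emptyset=0$ and $\min\emptyset=\infty$. An interlock grants request $j$ at time
\begin{equation}\label{grant}
\gamma_j(r)=r_j+1+\frac{1}{\min\{1,\ \max_l r_l-r_j\}},
\end{equation}
which is read as $\infty$ if $r_j=\max_l r_l$. A $c$-arbiter uses the same formula, applied to $r_0+\delta_0,\dotsc,r_c+\delta_c$. The constants $\delta_l>0$ will be chosen separately for each arbiter. An output event that collects signals with times $s_1,s_2,\dotsc$ occurs at time $F_o=\inf_n(s_n+n)$.

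The module formulas are continuous as maps from powers of $[0,\infty]$ to $[0,\infty]$. They are also causal. To check this for \eqref{grant}, note that $\gamma_j<t$ implies $r_j+1<t$, and then $\gamma_j$ is determined by $r\wedge t$. Each signal depends on finitely many inputs, and $e^{-F_o}=\sup_n e^{-n}e^{-s_n}$ is a uniform limit of continuous functions. So $F$ is a continuous network.

Formula \eqref{grant} grants exactly those requests that are strictly earlier than the latest one. All the rules are therefore obeyed, unless at some arbiter
\begin{equation}\label{tie}
r_0+\delta_0=\dotsb=r_c+\delta_c<\infty.
\end{equation}

Choose the delays one arbiter at a time. Once the earlier delays are fixed, the map $x\mapsto(r_l-r_0)_{l=1}^c\in\R^c$ is semialgebraic on the semialgebraic subset of $X_J$ where all the $r_l$ are finite. By semialgebraic triviality \cite[\S9.3]{BCR}, almost every fibre has dimension at most $|J|-c$. There are countably many $J$, so we may choose the $\delta_l$ in such a way that the fibre over $(\delta_0-\delta_l)_{l=1}^c$ has this property for every $J$. This fibre is the set where \eqref{tie} holds. Thus $D_J$ lies in a countable union of semialgebraic sets of dimension at most $|J|-c$, and is $c$-thin. For a finite circuit the union is finite.

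Now assume the circuit and interface are finite. The formulas define a continuous causal map $F$ on all of $[0,\infty]^I$. Choose a smooth function $p_o:\R\times\R^I\to[0,1]$ that is positive exactly on the open set
\[
\big\{(\tau,v)\dd F_o\big((\max\{\tau-v_a,0\})_{a\in I}\big)<\tau\big\}.
\]
Choose a smooth $\beta:\R\to[0,1]$ that is positive exactly on $(-1,\infty)$ and equals $1$ near $0$. Consider the system
\[
\tau'=1,\qquad v_a'=h_a(t),\qquad z_o'=\beta(z_o)+(1-\beta(z_o))\,p_o(\tau,v),
\]
started at $\tau=v_a=0$, $z_o=-1$. Let output $o$ be the crossing of $\{z_o=0\}$, which is transverse.

Along the trajectory, $\tau-v_a=x_a\wedge t$. By causality, $p_o>0$ exactly when $t>F_o(x)$. So $z_o$ rests at $-1$ until time $F_o(x)$, and if this time is finite, $z_o$ goes on to reach $0$ in finite time. The smooth network thus produces the same outputs as $F$, at later times. By (DI), its failure sets lie in those of $F$.
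\end{proof}

\section{Plans}\label{secplan}

\subsection{Preliminaries}
A space is \emph{$m$-connected} if it is nonempty and every map into it from a sphere of dimension at most $m$ extends over the ball. Thus $(-1)$-connected means nonempty. A partially ordered set (poset) has the topology of its complex of finite chains. We use three standard facts.
\begin{enumerate}
\item[(T1)] Let $K$ be a finite complex of dimension at most $c-1$. Let $Y_\sigma\subset Y$, $\sigma\in K$, be $(c-2)$-connected subspaces that increase with $\sigma$. Then there is a continuous $g:K\to Y$ with $g(\sigma)\subset Y_\sigma$ for all $\sigma$. (Extend one simplex at a time.)
\item[(T2)] If an open subset of $\R^n$ is the union of a family of convex open sets, it is homotopy equivalent to the nerve of the family \cite[Corollary 4G.3]{Hat}.
\item[(T3)] If $\rho$ is an order preserving idempotent map of a poset and $\rho(q)\le q$ for all $q$, then the poset is homotopy equivalent to the image of $\rho$ \cite[1.3]{Qui}.
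\end{enumerate}

\begin{lemma}\label{gp}
Let $C\subset\R^n$ be convex with nonempty interior, and let $U$ be relatively open in $C$. If $E=(\inte C)\sm U$ is $c$-thin, then $U$ is $(c-2)$-connected.
\end{lemma}
\begin{proof}
The set $E$ is null, so $U\ne\emptyset$. Let $g:S^{m-1}\to U$ be continuous, where $1\le m\le c-1$. Move $g$ slightly towards an interior point of $C$, and then approximate. After this homotopy in $U$, we may assume that $g$ is piecewise linear with values in $U\cap\inte C$. Coning gives a piecewise linear extension $\bar g$ from the $m$-ball to $\inte C$. If $E=\emptyset$, we are done.

Otherwise $c\le n$, and the image of $\bar g$ lies in finitely many affine subspaces $L$ of dimension $c-1$. The orthogonal projection of $E$ along $L$ is a null set in $\R^{n-c+1}$. Hence $L+v$ misses $E$ for almost every $v$. Choose a small $v$ that works for every $L$. Then $\bar g+v$ maps into $U$, and $g+sv$, $0\le s\le1$, is a homotopy in $U$.
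\end{proof}

\begin{Def}
A \emph{plan} for $\T$ is a poset $Q$ with an order preserving map
\[
\lambda:Q\to\T,\qquad\lambda(q)=(J(q),P(q),R(q)).
\]
Let $J$ be an input set. Let $S\subset Q$ be a finite chain, possibly empty, with $J(s)\subsetneq J$ for all $s\in S$. Define
\[
Q(S,J)=\{q\in Q\dd J(q)=J,\ q>s\text{ for all }s\in S\}.
\]
The plan has \emph{order $c$} if every $Q(S,J)$ is $(c-2)$-connected.
\end{Def}

An element of $Q$ stands for a complete response to an input set. The poset $Q(S,J)$ consists of the responses to $J$ that honour the earlier commitments $S$.

\subsection{From dynamics to plans}

\begin{prop}\label{toplan}
A $c$-solvable task has a plan of order $c$.
\end{prop}
\begin{proof}
Let $F$ be a continuous network with $c$-thin failure sets. For each good timing $x$, let $B_x\subset X$ be the open ball about $x$ with the radius $r(x)$ of lemma~\ref{semi}. Suppose $B_x$ meets $B_{x'}$ and $r(x')\le r(x)$. Then $d(x,x')<2r(x)$, so $\theta(x)\subset\theta(x')$. Thus \emph{the centres of intersecting balls have comparable patterns}.

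Let $Q$ consist of the nonempty finite sets $q$ of good timings with $\bigcap_{x\in q}B_x\ne\emptyset$, ordered by inclusion. Let $\lambda(q)$ be the largest of the patterns $\theta(x)$, $x\in q$. This defines a plan. We claim that
\begin{equation}\label{meet}
X_J\cap\bigcap_{x\in q}B_x\ne\emptyset\quad\text{whenever }q\in Q,\ J\supset J(q).
\end{equation}
Indeed, a common point $z$ of the balls has $J(z)\supset J(q)$, by lemma~\ref{semi}. Set its coordinates $u_a$, $a\notin J(q)$, equal to zero. This does not increase its distance from any centre, so we obtain a common point in $X_{J(q)}$. Since the balls are open, \eqref{meet} follows from \eqref{closure}.

Now fix $S$ and $J$ as in the definition of a plan. Let $s$ be the largest element of $S$, or $s=\emptyset$ if $S$ is empty. The set
\[
C=X_J\cap\bigcap_{x\in s}B_x
\]
is nonempty by \eqref{meet}. In the coordinates $u$, it is open and convex in $\R^J$. Let $U$ be the union of the convex open sets $C\cap B_x$, taken over all good $x\in X_J$. Then $C\sm U\subset D_J$. By lemma~\ref{gp} and (T2), the nerve of this family is $(c-2)$-connected.

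Every $q\in Q(S,J)$ contains $s$ and meets $X_J$, whereas $s$ does not meet $X_J$. The map $\rho(q)=s\cup(q\cap X_J)$ of $Q(S,J)$ to itself satisfies the hypotheses of (T3). Its image consists of the sets $s\cup\tau\in Q$, where $\tau$ is a nonempty finite set of good points of $X_J$. By \eqref{meet}, such a union lies in $Q$ if and only if $C\cap\bigcap_{x\in\tau}B_x\ne\emptyset$. Hence the image of $\rho$ is isomorphic to the poset of simplices of the nerve, and $Q(S,J)$ is $(c-2)$-connected.
\end{proof}

\subsection{From plans to circuits}
A circuit never knows that it has received its last input. It has to respond to each input set as though that set were final, and a response may be in progress when a further input arrives. The next construction lets the response and the new input compete at an interlock. If the interlock stays silent, later responses treat the earlier one as a commitment. In this way nothing has to wait for the outcome.

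\begin{prop}\label{tocirc}
If $\T$ has a plan of order $c$, then a $c$-circuit performs $\T$. The circuit is finite if the interface is finite.
\end{prop}
\begin{proof}
List the input sets so that each comes after its proper subsets. For each $J$ in turn we build a finite \emph{stage}, together with a finite set $V_J\subset Q(\emptyset,J)$. Write $V_{<J}$ for the finite set $\bigcup_{J'\subsetneq J}V_{J'}$. Each unordered pair of distinct input events is fed to one interlock, which is shared by all stages and is inserted when first needed. Stage $J$ has four parts.

\begin{enumerate}
\item[(a)] \emph{Trigger.} The signal $t_J$ is the AND of all events of $J$ and, for all $a\in J$ and $b\in\partial J$, of the grant to $a$ at the interlock of $\{a,b\}$.

\item[(b)] \emph{Views.} Each $q\in V_{<J}$ already has a \emph{cancellation} signal, by (d). For each chain $S\subset V_{<J}$, including the empty chain, the \emph{view} $v_S$ is the AND of $t_J$ and the cancellations of all $q\in V_{<J}\sm S$.

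\item[(c)] \emph{Proposals.} To a nonempty set $\sigma$ of at most $c$ views, assign
\[
\Gamma_\sigma=Q\Big(\bigcap_{v_S\in\sigma}S,\ J\Big).
\]
These subcomplexes of $Q(\emptyset,J)$ are $(c-2)$-connected and increase with $\sigma$. Apply (T1), and then lemma~\ref{carry} with the views as inputs. We obtain a finite set $V_J$ and signals $p_q$, $q\in V_J$. Say that $q$ is \emph{proposed} if $p_q$ occurs.

\item[(d)] \emph{Cancellation and confirmation.} For each $q\in V_J$ and $b\in\partial J$, feed $p_q$ and $b$ to a new interlock. The cancellation of $q$ is the OR of the grants to the events $b$ at these interlocks. The \emph{confirmation} of $q$ is the AND of $t_J$, $p_q$ and all the grants to $p_q$.
\end{enumerate}
Output $o$ collects the confirmations of all $q$ with $o\in P(q)$.

Consider a run with history $(x,y)$, and set $J^*=J(x)$. Call $q$ \emph{alive} if it is proposed and is never cancelled. Every confirmed element is alive.

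\emph{Step 1. The sets $J$ for which $t_J$ occurs form a chain with largest member $J^*$.} Each such $J$ lies in $J^*$. No event of $\partial J^*$ occurs, so $t_{J^*}$ occurs. If $J$ and $J'$ are incomparable, each is longer than the other on some channel. So there are $a\in J\cap\partial J'$ and $b\in J'\cap\partial J$. The triggers $t_J$ and $t_{J'}$ require opposite grants at the interlock of $\{a,b\}$, and cannot both occur.

\emph{Step 2. The alive elements form a chain in $Q$.} By lemma~\ref{carry}, the elements proposed at one stage form a chain. Suppose that $q'\in V_{J'}$ and $q\in V_J$ are alive, with $J'\ne J$. Both triggers occur, so we may assume $J'\subsetneq J$. Since $q'$ is never cancelled, $q'\in S$ for every view $v_S$ that occurs at stage $J$. By lemma~\ref{carry}, $q\in\Gamma_\sigma$ for a set $\sigma$ of views that occur. Hence $q>q'$.

\emph{Step 3. Some element of $V_{J^*}$ is confirmed.} Let $S^*$ be the set of alive elements of $V_{<J^*}$, which is a chain by step~2. We claim that every other $q\in V_{<J^*}$ is cancelled. If $q$ is proposed, this holds by definition. If not, choose $b\in J^*\cap\partial J(q)$. Its request at the interlock with $p_q$ is unopposed, so it is granted and $q$ is cancelled. It follows that the view $v_{S^*}$ occurs, and so some $q\in V_{J^*}$ is proposed. This $q$ is confirmed, since no event of $\partial J^*$ occurs.

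\emph{Step 4. The history is correct.} The confirmed elements form a finite nonempty chain. Its largest member $q^*$ has $J(q^*)=J^*$, and the set of outputs that occur is $P(q^*)$. Suppose $y_o<x_a$. Then some $q\le q^*$ with $o\in P(q)$ is confirmed before time $x_a$. Confirmation comes after every event of $J(q)$, so $a\notin J(q)$. By \eqref{pat}, $(o,a)\in R(q)\subset R(q^*)$. The pattern of the history is therefore $(J^*,P(q^*),R)$ with $R\subset R(q^*)$. It lies in $\T$ by (DI).
\end{proof}

\section{A structure theorem for continuous networks}\label{secmain}

\subsection{Universal Modularization Theorem}

\begin{thm}[Universal Modularization]\label{main}
Let $\T$ be a task and $c\in\{1,2,\dotsc,\infty\}$. The following are equivalent.
\begin{enumerate}
\item $\T$ is $c$-solvable.
\item $\T$ has a plan of order $c$.
\item $\T$ is performed by a $c$-circuit.
\end{enumerate}
If $\T$ is finite, the circuit may be taken finite, and the conditions are also equivalent to
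\begin{enumerate}
\item[(4)] There is a smooth network for which each failure set $D_J$ lies in a semialgebraic set of dimension at most $|J|-c$.
\end{enumerate}
\end{thm}
\begin{proof}
Propositions \ref{toplan}, \ref{tocirc} and \ref{real} give $(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(1)$. In the finite case they also give a finite circuit and (4). Clearly $(4)\Rightarrow(1)$.
\end{proof}

\begin{rems}
(1) The theorem has a form that mentions no particular task. Given a continuous network $F$ with finite interface, apply it with $c=\infty$ to the smallest task containing all the patterns $\theta(x)$. We obtain one finite feedforward circuit of AND modules, OR modules and interlocks that performs every task that $F$ performs. The circuit preserves function; it need not reproduce the dynamics of $F$.\\
(2) Fractal failure sets give no advantage. If Hausdorff codimension greater than $c-1$ can be achieved, then so can codimension at least $c$.
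\end{rems}

The event map of a FAN may be discontinuous, and then ties can be broken by a rule. The case $c=1$ accounts for all such networks.

\begin{cor}
A task is performed by some network, continuous or not, if and only if it is $1$-solvable.
\end{cor}
\begin{proof}
Suppose $F$ performs $\T$. Take $Q=X$ and $\lambda=\theta$, with $x<x'$ if $J(x)\subsetneq J(x')$ and $\theta(x)\subset\theta(x')$. Given $x$ and $J\supsetneq J(x)$, add the missing events at times later than all finite coordinates of $x$ and $F(x)$. By causality, the resulting $x'\in X_J$ satisfies $x<x'$. So the plan has order~$1$.

Conversely, take a $1$-circuit that performs $\T$. Assign times as in proposition~\ref{real}, except that each arbiter grants the earlier request after unit delay, and favours a fixed request in case of a tie. This is causal and always gives a run.
\end{proof}

\subsection{Synchronization without arbitration}
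There are two ways to read the demand that a network contain no arbiter. The weaker demand is that metastability never holds up the task. The stronger is that metastability never shows at an output at all. We say a continuous network \emph{settles} if, for every $o$ and $J$, the finite values of $F_o$ are bounded on each compact subset of $X_J$.

\begin{thm}\label{lamport}
Let $\T$ be a task.
\begin{enumerate}
\item A continuous network can perform $\T$ if and only if a circuit of AND modules, OR modules and interlocks performs $\T$. If this holds and $\T$ is finite, the network can be chosen to have bounded total waiting time. That is, there is a constant $M$ such that, for every timing, the history up to time $t$ is correct for all $t$ outside a set of measure at most $M$.
\item A continuous network that settles can perform $\T$ if and only if a circuit of AND and OR modules performs $\T$.
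\end{enumerate}
\end{thm}
\begin{proof}
(1) The equivalence is theorem~\ref{main} with $c=\infty$. Take a finite circuit with $n$ signals and events, and assign times as in proposition~\ref{real}. Set $L=n+2$. Suppose $t\ge L$ and nothing occurs in $(t-L,t]$. Then every AND module, OR module or output that is enabled by time $t$ has responded by time $t$. By \eqref{grant}, so has every interlock that has received exactly one request. Deleting everything later than $t$ therefore leaves a run, whose history is correct. The remaining values of $t$ lie in $n+1$ intervals of length $L$.

(2) In an AND/OR circuit, whether a signal occurs depends only on $J$. So the continuous network $F$ constructed in proposition~\ref{real} settles.

Conversely, suppose $F$ settles and performs $\T$. Each set $\{F_o<\infty\}$ is open and closed in the connected set $X_J$, so $P(x)$ has a constant value $P_J$ there. By \eqref{closure} and lemma~\ref{semi}, $P_J$ increases with $J$. Let output $o$ collect the ANDs of all input sets $J$ with $o\in P_J$.

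Consider a run $(x,y)$ of this circuit. List its inputs $a_1,\dotsc,a_n$ in order of time, and set $J_l=\{a_1,\dotsc,a_l\}$. The set of outputs that occur is $P_{J_n}$. Using \eqref{closure} and lemma~\ref{semi}, choose $x^l\in X_{J_l}$ successively so that $\theta(x^0)\subset\dotsb\subset\theta(x^n)$. If $y_o<x_{a_l}$, then $o\in P_{J_{l-1}}$, and so $(o,a_l)\in R(x^{l-1})\subset R(x^n)$. Hence the history is correct, by (DI).
\end{proof}

\begin{rem}
Part (2) is the elementary half of the theorem. It is in the spirit of Kahn's determinate networks~\cite{Kah} and of OR causality in asynchronous circuits~\cite{Yak}. Part (1) says that just one further primitive has to be added: no continuous device, however constructed, enlarges the class of tasks again.
\end{rem}

\subsection{The deadlock index}
From now on, tasks are finite. The \emph{deadlock index} of $\T$ is the largest $c$ for which $\T$ is $c$-solvable, or $0$ if there is none. A largest value exists, since for $c>|I|$ only empty failure sets are $c$-thin. The index governs how often a network comes close to deadlock.

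\begin{cor}\label{eps}
Suppose $\T$ has index $c$, with $1\le c<\infty$. For a bounded set $B\subset X_J$, let $\mu_B(\varepsilon)$ be the volume of the set of $x\in B$ within Euclidean distance $\varepsilon$ of $D_J$.
\begin{enumerate}
\item For every continuous network there are $J$, $B$ and $\kappa>0$ such that $\mu_B(\varepsilon)\ge\kappa\varepsilon^c$ for all small $\varepsilon$.
\item For some smooth network, $\mu_B(\varepsilon)=O(\varepsilon^c)$ for all $J$ and $B$.
\end{enumerate}
\end{cor}
\begin{proof}
(1) Some $D_J$ is not $(c+1)$-thin. If $|J|\le c$, then $D_J\ne\emptyset$, and a single ball gives the bound. Otherwise $\Hs^{|J|-c}(E)>0$ for some $E\subset D_J$ with compact closure in $X_J$. A cover of $E$ by $\varepsilon$-balls then has at least a constant multiple of $\varepsilon^{c-|J|}$ members. The same bound holds for a maximal $\varepsilon$-separated subset of $E$, and the balls of radius $\varepsilon/2$ about its points are disjoint.

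(2) Use theorem~\ref{main}(4). The $\varepsilon$-neighbourhood of a bounded semialgebraic set of codimension at least $c$ has volume $O(\varepsilon^c)$ \cite[Chapter~5]{YC}.
\end{proof}

We next compute the index for a class of tasks. Suppose each channel carries one event. Let $\Gamma$ be a complex with vertex set $O$, and let $\Gamma_J$, $\emptyset\ne J\subset I$, be subcomplexes that increase with $J$. The associated \emph{decision task} consists of the patterns for which $J=P=\emptyset$, or $J\neq\emptyset$ and $P$ is a simplex of $\Gamma_J$.

\begin{prop}\label{dec}
Let $K$ be the complex of subsets of $I$ with at most $c$ elements. The decision task is $c$-solvable if and only if there is a continuous $g:K\to\Gamma$ with $g(J)\subset\Gamma_J$ for all $J\in K$.
\end{prop}
\begin{proof}
Given $g$, lemma~\ref{carry} provides a $c$-circuit that performs the task.

Conversely, let $F$ be continuous with $c$-thin failure sets. In the coordinates $u$, $X=[0,1)^I$. For $J\ne\emptyset$, let $U_J$ be the relatively open subset of the face $[0,1)^J$ on which $P(x)\ne\emptyset$. It contains $X_J\sm D_J$, so it is $(c-2)$-connected by lemma~\ref{gp}. By (T1), there is a map $K\to U_I$ that sends each simplex $J$ into $U_J$.

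The good points of $X_J$ are dense in $[0,1)^J$. By lemma~\ref{semi}, $P(x)$ is therefore a simplex of $\Gamma_J$ for every $x\in U_J$. Hence the map with barycentric coordinates proportional to $e^{-F_o(x)}$ sends $U_J$ into $\Gamma_J$. Compose the two maps.
\end{proof}

\begin{rem}
The same criterion characterizes the colourless tasks solvable in read/write memory when up to $c-1$ processes may crash \cite[Chapter~5]{HKR}. For decision tasks, then, each additional crash that can be tolerated corresponds to one additional codimension for the hidden deadlocks.
\end{rem}

\begin{cor}\label{strict}
Every $c\in\{1,2,\dotsc,\infty\}$ is the index of a finite task. The two classes of tasks in theorem~\ref{lamport} are different.
\end{cor}
\begin{proof}
For finite $c$, let $|I|=c+1$, and identify $O$ with $I$. Let $\Gamma$ be the boundary of the simplex on $I$, and let $\Gamma_J$ consist of its simplices contained in $J$. We call this the \emph{$c$-arbiter task}. The identity map shows that it is $c$-solvable. A self-map of $\Gamma$ that preserves every face is homotopic to the identity, so it does not extend over the simplex. Hence the task is not $(c+1)$-solvable.

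Next take two inputs $a,b$. Let $\Gamma=\Gamma_{\{a,b\}}$ be a path with two edges, whose end points are $\Gamma_{\{a\}}$ and $\Gamma_{\{b\}}$. This task has index $\infty$. In an AND/OR circuit the set of outputs increases with $J$, so the two inputs together would produce both end points. These do not lie in a common simplex.
\end{proof}

\subsection{Decidability}

\begin{thm}\label{decid}
Fix $c$. Whether a given finite task is $c$-solvable is decidable if $c\le2$. It is undecidable if $3\le c\le\infty$, even for tasks with three input events.
\end{thm}
\begin{proof}
Let $c\le2$. The conditions on a plan say that certain posets are nonempty, or nonempty and connected. They can be checked for a finite plan. It is therefore enough to reduce any plan $Q$ of order $c$ to one of computably bounded size.

By downward induction on $|J(q)|$, define
\[
\eta(q)=(\lambda(q),\Sigma(q)),\qquad\Sigma(q)=\{\eta(q')\dd q'>q,\ J(q')\ne J(q)\}.
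\]
The number of possible values of $\eta$ has a bound computable from the interface. If $q\le q'$, then $\lambda(q)\subset\lambda(q')$ and $\Sigma(q)\supset\Sigma(q')$. Hence the relations $\eta(q)\le\eta(q')$, for $q\le q'$, generate a partial order on $Q'=\eta(Q)$, and the first component makes $Q'$ a plan.

We have $Q'(\emptyset,J)=\eta(Q(\emptyset,J))$. For a nonempty chain only the largest element matters, so it remains to consider $Z=Q'(\{\eta(q)\},J)$ with $J(q)\subsetneq J$. This poset contains $Z_0=\eta(Q(\{q\},J))$, which is the set of members of $\Sigma(q)$ with input set $J$. Any $z\in Z$ is reached from $\eta(q)$ by a sequence of generating relations. Let $z_0$ be the term just after the last change of input set. The second components decrease along the sequence, so $z_0\in\Sigma(q)$. Thus every $z\in Z$ lies above a member of $Z_0$. Order preserving images of nonempty or connected posets have the same property. Hence $Q'$ has order $c$.

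For $c\ge3$ we use the reduction of~\cite{GK,HR}. From a word in a finitely presented group, construct a finite $2$-complex $\Gamma$ with that fundamental group and a simple closed edge path representing the word. (Attach an annulus along the word, and use its free boundary.) Cut the path at three vertices $\Gamma_{\{i\}}$ into three arcs $\Gamma_{\{i,j\}}$, and set $\Gamma_{\{1,2,3\}}=\Gamma$. By proposition~\ref{dec}, the decision task is $c$-solvable if and only if the path is contractible, that is, the word is trivial. This is undecidable by the Novikov--Boone theorem.
\end{proof}

We finish with an interactive task suggested by the four-way stop in \cite[\S2]{BF2}.

\begin{exam}
Suppose $k$ vehicles approach a junction. Channel $i$ carries the arrival $a_i$ of vehicle $i$, and then its departure $d_i$. The output $g_i$ is its permission to enter. The sets of vehicles that may be in the junction together form a simplicial complex $\Gamma$ containing all singletons. The task has three rules.
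\begin{enumerate}
\item[(a)] Permission does not precede arrival: $(g_i,a_i)\notin R$.
\item[(b)] If $\sigma\neq\emptyset$ and $(g_i,d_j)\in R$ for all $i,j\in\sigma$, then $\sigma\in\Gamma$.
\item[(c)] If the set $N=\{i\dd a_i\in J,\ d_i\notin J\}$ is nonempty, then $g_i\in P$ for some $i\in N$.
\end{enumerate}
Suppose the smallest forbidden set has $c+1$ members. \emph{Then the deadlock index is $c$.}

If the only inputs are arrivals of vehicles from a smallest forbidden set, a correct history is correct for the $c$-arbiter task. By the proof of corollary~\ref{strict}, the index is at most $c$.

For the reverse inequality, run a line from each $a_i$ to $g_i$. For each set $\sigma$ of $c+1$ vehicles in turn, route the lines of $\sigma$ through a $c$-arbiter. Use AND and OR modules to let each of these lines bypass the arbiter once some member of $\sigma$ has departed. Rule (a) is clear. If all members of such a $\sigma$ had permission before any of them departed, its arbiter would have made $c+1$ grants. This proves (b). For (c), we check that some line of $N$ survives each arbiter. If a member of $\sigma$ departs, all incoming signals pass. If not, all requests come from $N$, and one is granted if there are any.

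At a four-way stop, two vehicles on crossing roads conflict, so the index is $1$. Whatever priority rules are used, a continuous implementation fails on a set of codimension at most one. By corollary~\ref{eps}, the timings within $\varepsilon$ of failure have volume at least of order $\varepsilon$. A roundabout that jams only when all four of its entries are occupied has index $3$, and for it the best order is $\varepsilon^3$.\examend
\end{exam}

\section{Concluding comments \& outstanding problems}\label{secend}

Bick and Field argued that a reductionist description of a nonlinear network becomes possible when attention is paid to its function. For delay insensitive function, theorem~\ref{main} shows that the building blocks can even be fixed in advance. Feedback and high dimensional dynamics add no new capability, and the kind of arbiter a task needs determines the codimension of its hidden deadlocks.

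The theorem says nothing about efficiency. Whether a given finite circuit performs a given finite task can be checked by listing the possible orderings of its signals. By theorem~\ref{decid}, there is therefore no computable bound on the size of the smallest $c$-circuit when $c\ge3$. It would be useful to identify classes of tasks with small circuits, and to find the complexity of the decidable cases.

For a recurrent task our circuit is infinite, since each module is used once. Which finite state tasks can be performed by a finite circuit of reusable modules with feedback? A related problem is to extend theorem~\ref{main} to fairness conditions on infinite streams of inputs. Our rules allow one input to lose at infinitely many interlocks, so this seems to require a stronger primitive.

Finally, deadlines and requirements on terminal states lie outside our definition of a task. We do not know whether a finite list of modules remains universal when they are included.

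\end{document}
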